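\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\vec{\Phi}}
\newcommand{\II}{\vec{\mathbb{I}}}
\newcommand{\vH}{\vec{H}}
\newcommand{\w}{\vec{w}}
\newcommand{\vv}{\vec{v}}
\newcommand{\X}{\vec{X}}
\newcommand{\Ao}{\mathring{A}}
\newcommand{\hn}{\hat{\nabla}}
\newcommand{\hD}{\hat{\Delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ind}{\mathrm{Ind}_W}
\newcommand{\Nul}{\mathrm{Null}_W}
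\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}\,}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\s}[2]{\langle #1,#2\rangle}
\begin{document}

\title{Linear Morse Index Estimates for Willmore Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Morse index plus the nullity of a closed Willmore surface in $\R^n$ is at most $C(n)$ times its energy, up to an explicit additive term that depends only on $n$ and on the underlying Riemann surface. The linear rate is optimal, and the surface need not be conformally minimal. We also prove the bound $C(n)\,W\,(W+\gamma)$, which is uniform over the moduli space and linear in the genus $\gamma$.
\end{abstract}

\tableofcontents

\section{Introduction}

This article shows that the Morse index of a closed Willmore surface grows at most linearly with its energy. Michelat proved in \cite{minmax} that the Willmore spheres which Rivi\`ere's viscosity method \cite{eversion} extracts from a $d$-parameter min-max problem have total index at most $d$, and he pointed out a reverse inequality involving the nullity. To turn such statements into information on the width, one has to know how much index a given amount of energy can carry. For spheres in $\R^3$ this can be read from Bryant's classification \cite{bryant}. In positive genus there is no classification, and Lan, Martino and Rivi\`ere asked whether the index can be estimated by the topology and the energy at all \cite[Open Question II.5]{LMR}.

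Let us fix the definitions. Let $\Sigma$ be a closed connected Riemann surface of genus $\gamma$, let $n\geq 3$, and let $\F:\Sigma\to\R^n$ be a smooth conformal immersion. We denote by $g$ the induced metric, by $\II$ the second fundamental form, by $\vH=\frac12\mathrm{tr}_g\II$ the mean curvature, and we set $\II_0=\II-\vH g$. The critical points of
\[
W(\F)=\int_\Sigma|\vH|^2d\vol_g
\]
are the Willmore immersions. They solve
\begin{equation}\label{EL}
\Delta_g^\perp\vH+\mathscr{A}(\vH)=0,\qquad\text{where}\quad \mathscr{A}(\w)=\sum_{i,j=1}^2\s{\II_0(e_i,e_j)}{\w}\,\II_0(e_i,e_j).
\end{equation}
The index $\Ind(\F)$ and the nullity $\Nul(\F)$ count the negative and the zero eigenvalues of $D^2W(\F)$ on normal vector fields. Their sum is the largest dimension of a space of normal fields on which $D^2W(\F)\leq 0$.

Let $g_0$ be a conformal metric of constant curvature $K_0\in\{1,0,-1\}$, of unit area if $K_0=0$. Let $\iota(x)$ be the minimum of $1$ and of the injectivity radius of $g_0$ at $x$, and set
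\[
\mathscr{N}(\Sigma)=\int_\Sigma\iota^{-2}\,d\vol_{g_0}.
\]
If the systole of $g_0$ is at least $s$, then $\mathscr{N}(\Sigma)\leq C(s)(1+\gamma)$. Our main result is the following.

\begin{theorem}\label{main}
For all $n\geq 3$ there exists $C(n)<\infty$ such that, for every closed Riemann surface $\Sigma$ of genus $\gamma$ and every conformal Willmore immersion $\F:\Sigma\to\R^n$,
\[
\Ind(\F)+\Nul(\F)\leq C(n)\Big(W(\F)+\gamma\log(1+\gamma)+\mathscr{N}(\Sigma)\Big).
\]
\end{theorem}

The growth in $W$ cannot be improved, even on a fixed Riemann surface. Indeed, the Clifford torus has a $k^2$-fold cover with the same conformal type, of energy $2\pi^2k^2$. By Weiner's formula \cite{weiner}, its second variation is a positive multiple of $\int u\,(\Delta+2)(\Delta+4)u$. Its index is therefore the number of eigenvalues of $-\Delta$ in $(2,4)$, which is asymptotic to $\pi k^2$.

The term $\mathscr{N}(\Sigma)$ is unbounded at the boundary of the moduli space. Our second result does not involve the conformal class. It is stated in terms of the area ratio
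\[
\Theta(\F)=\sup_{y\in\R^n,\,R>0}\frac{\vol_g\big(\F^{-1}(B(y,R))\big)}{\pi R^2}\geq 1,
\]
which satisfies $\Theta(\F)\leq C\,W(\F)$ by Simon's monotonicity formula \cite[Section 1]{simon}.

\begin{theorem}\label{main2}
For every Willmore immersion $\F:\Sigma\to\R^n$ of a closed surface of genus $\gamma$,
\[
\Ind(\F)+\Nul(\F)\leq C(n)\,\Theta(\F)\big(W(\F)+\gamma\big)\leq C'(n)\,W(\F)\big(W(\F)+\gamma\big).
\]
\end{theorem}

In particular, below any energy level the index grows at most linearly with the genus. Both theorems also bound the dimension of any smooth family of Willmore surfaces, and they apply to non-orientable surfaces through the orientation cover.

The model for these statements is the linear estimate of Ejiri and Micallef \cite{EM} for minimal surfaces. Through Weiner's formula, it covers the Willmore surfaces that are minimal in a round sphere; see Kusner and Wang \cite{KW} for their stability. Inversions of minimal surfaces of $\R^3$ were treated by Michelat \cite{mi16,mi19}, by Hirsch and M\"ader-Baumdicker \cite{HM}, and by Hirsch, Kusner and M\"ader-Baumdicker \cite{HKM}. All these works use a second order equation that a general Willmore surface does not satisfy. For general surfaces, the closest results are the upper semi-continuity theorems of Michelat and Rivi\`ere \cite{MR} and of Michelat \cite{mi25}. They concern sequences of bounded energy and fixed genus, under additional hypotheses, and give no rate. Martino \cite{martino} showed that degenerating collars can create index.

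We first reduce both theorems to counting the non-positive eigenvalues of $-\Delta_g-\Lambda|\II|^2$. In dimension $2$ this number is not controlled by the integral of the potential, and two difficulties arise. The first is that the $\eps$-regularity depends on the conformal factor, whose gradient can be as large as the energy. We show that where this gradient is large and almost constant, the surface is close to a cone, and a projection of the conformal Gauss map then satisfies an $\eps$-regularity that is free of the conformal factor (Section \ref{sec:cones}). A Jacobian identity bounds the total cost of the remaining regions (Section \ref{sec:factor}). The second difficulty is that a non-separating neck may twist slowly over a very long distance. For Theorem \ref{main2} we control this by a Pohozaev identity, applied at once to all the sheets that cross a sphere of $\R^n$.

Several tools come from earlier work. The conformal Gauss map is Bryant's \cite{bryant}, and its use in $\eps$-regularity and neck analysis goes back to \cite{BLM,martino}. The conservation laws are those of Rivi\`ere and Bernard \cite{riviere,bernard}, whose residues govern the loss of energy in collars \cite{LR}. The counting lemma is a trace estimate of Bargmann type \cite{bargmann}. The covering lemma is in the spirit of \cite{GNY,CK,song}, and the test functions used in necks are those of Sacks and Uhlenbeck \cite{SU}.

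\section{Second derivative of the Willmore energy and counting estimate}

\subsection{Conventions and the $\eps$-regularity}

From now on $\F:\Sigma\to\R^n$ is a conformal Willmore immersion, and
\[
\mu=|\II|^2\vol_g,\qquad E=\mu(\Sigma)=4W(\F)+8\pi(\gamma-1).
\]
We have $|K_g|\leq\frac12|\II|^2$ and $E\geq 2W(\F)\geq 8\pi$. We fix a number $\eps>0$, small in terms of $n$ only, and we set
\[
\delta=\eps^6 .
\]
The constants $c,C$ depend only on $n$, while $C_\eps$ may also depend on $\eps$. We write $D_R=B(0,R)\subset\C$.

\begin{theorem}[Kuwert-Sch\"atzle \cite{KS}, Rivi\`ere \cite{riviere}]\label{epsreg}
Let $C_0>0$. The following holds if $\delta$ is small enough in terms of $n$ and $C_0$.
\begin{enumerate}
\item[(i)] If $\mu(\F^{-1}(B(y,R)))\leq\delta$, then $R|\II|+R^2|\nabla^\perp\II|\leq C\sqrt\delta$ on $\F^{-1}(B(y,R/2))$.
\item[(ii)] If $g=e^{2\lambda}|dz|^2$ in a chart $D_1$ with $\mu(D_1)\leq\delta$ and $\|\nabla\lambda\|_{L^{2,\infty}(D_1)}\leq C_0$, then $e^\lambda|\II|+e^{2\lambda}|\nabla^\perp\II|\leq C(n,C_0)\sqrt\delta$ on $D_{1/2}$.
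\end{enumerate}
\end{theorem}

Part (ii) is \cite[Theorem I.5]{riviere} combined with the Harnack estimate for the conformal factor given by H\'elein's moving frames \cite{helein}; see \cite{BR}. We only use it with a universal $C_0$.

\subsection{Reduction to a Schr\"odinger operator}

\begin{prop}\label{reduction}
There exists $\Lambda=\Lambda(n)$ such that $\Ind(\F)+\Nul(\F)\leq n+n^2N$, where $N$ is the number of non-positive eigenvalues of $-\Delta_g-\Lambda|\II|^2$.
\end{prop}

\begin{proof}
For $\vv\in C^\infty(\Sigma,\R^n)$, let $Q(\vv)$ be the second derivative of $W(\F+t\vv)$ at $t=0$. As $\F$ is critical and $W$ is invariant under diffeomorphisms, $Q(\vv)$ depends only on the normal part of $\vv$. If $\nabla$ is the connection of $g$, then
\[
2\vH_t=\pi_t\big(g_t^{ij}(\II_{ij}+t\nabla^2_{ij}\vv)\big).
\]
The normal projection $\pi_t$, the inverse metric and the volume density are smooth functions of $t\,d\vv$. Therefore
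\begin{equation}\label{Qlow}
Q(\vv)\geq\frac12\int_\Sigma|(\Delta_g\vv)^\perp|^2d\vol_g-C\int_\Sigma\big(|\II||d\vv||\nabla^2\vv|+|\II|^2|d\vv|^2\big)d\vol_g.
\end{equation}
Let $S(\vv)$ be the trace-free part of the symmetric tensor $\s{\partial_i\F}{\partial_j\vv}+\s{\partial_j\F}{\partial_i\vv}$. A direct computation gives
\[
\mathrm{div}_gS(\vv)=\s{\Delta_g\vv}{d\F}+2\s{\vH}{d\vv}.
\]
The conformal Killing operator $P\xi=S(d\F(\xi))$ has injective symbol, and $P^*=-2\,\mathrm{div}_g$. Given a normal field $\w$, let $\xi$ be the solution of $P^*P\xi=-P^*S(\w)$ orthogonal to $\ker P$, and let $\vv=\w+d\F(\xi)$. Then $\mathrm{div}_gS(\vv)=0$, so $|(\Delta_g\vv)^\top|\leq C|\II||d\vv|$. Bochner's formula yields
\[
\int_\Sigma|\nabla^2\vv|^2d\vol_g=\int_\Sigma\big(|\Delta_g\vv|^2-K_g|d\vv|^2\big)d\vol_g\leq\int_\Sigma|(\Delta_g\vv)^\perp|^2d\vol_g+C\int_\Sigma|d\vv|^2d\mu.
\]
The map $B=\sum_id\vv(e_i)\otimes d\F(e_i):\Sigma\to\R^{n\times n}$ satisfies $|B|=|d\vv|$ and $|dB|\leq|\nabla^2\vv|+|\II||B|$. By \eqref{Qlow} and Young's inequality,
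\[
Q(\w)=Q(\vv)\geq c\left(\int_\Sigma|dB|^2d\vol_g-\Lambda\int_\Sigma|B|^2d\mu\right).
\]
The linear map $\w\mapsto B$ vanishes only if $\vv$ is constant, so its kernel has dimension at most $n$. The claim follows from the min-max characterisation of eigenvalues.
\end{proof}

\subsection{A trace estimate}

\begin{lemma}\label{counting}
Let $g_*$ be a smooth metric conformal to $g$, and write $\mu=V\vol_{g_*}$. Let $\rho>0$ be $1$-Lipschitz for $g_*$. Assume that for all $x$, the map $\exp_x$ is injective on the disc of radius $\rho(x)/4$ and distorts lengths there by a factor at most $2$. Set
\[
\mathscr{K}(x)=2+\rho(x)\sup_{B(x,\rho(x)/100)}\sqrt V .
\]
Let $S\subset\Sigma$ be finite and non-empty, and let $\mathscr{D}$ be the distance to $S$ in the metric $\rho^{-2}g_*$. Then
\[
N\leq\#S+C\int_\Sigma\big(\log\mathscr{K}+\mathscr{D}\big)\,d\mu .
\]
\end{lemma}

\begin{proof}
Write $\|\psi\|^2=\int_\Sigma|d\psi|^2$, which is conformally invariant, and let $\psi_{x,s}$ be the mean of $\psi$ on $B(x,s)$. The function
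\[
\rho_1(x)=\sup\big\{s\leq\rho(x)/100:\ V\leq s^{-2}\text{ on }B(x,s)\big\}
\]
is $1$-Lipschitz, with $V\leq\rho_1^{-2}$ and $\rho_1\geq\rho/(100\mathscr{K})$. Let $\bar\psi(x)=\psi_{x,\kappa\rho_1(x)}$, where $\kappa$ is small. We cover $\Sigma$ by balls $B(x_i,\kappa\rho_1(x_i))$ whose triples have bounded overlap, and apply the Poincar\'e inequality on the triples. This gives $\int|\psi-\bar\psi|^2d\mu\leq C\kappa^2\|\psi\|^2$. We fix $\kappa=\kappa(n)$ so that
\begin{equation}\label{smoothing}
\|\psi\|^2\leq\Lambda\int_\Sigma\psi^2d\mu\quad\Longrightarrow\quad\|\psi\|^2\leq4\Lambda\int_\Sigma\bar\psi^2d\mu .
\end{equation}
In polar coordinates, the Cauchy-Schwarz inequality gives $|\bar\psi(x)-\psi_{x,\rho(x)/100}|^2\leq C\|\psi\|^2\log\mathscr{K}(x)$.

Next, join $x$ to a nearest point $x'\in S$ by a minimising path of $\rho^{-2}g_*$, and mark points $x_j$ on it at spacing $10^{-3}$. Two consecutive means $\psi_{x_j,\rho(x_j)/100}$ differ by at most $C\|d\psi\|_{L^2(B(x_j,\rho(x_j)/20))}$. These balls have bounded overlap, as the path is minimising. Hence, if $\psi_{x',\rho(x')/100}=0$ for all $x'\in S$, then
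\begin{equation}\label{resistance}
\bar\psi(x)^2\leq C\big(\log\mathscr{K}(x)+\mathscr{D}(x)\big)\|\psi\|^2 .
\end{equation}
There is a space of dimension $N'\geq N-\#S$ on which these means vanish and the hypothesis of \eqref{smoothing} holds. On this space $\|\cdot\|$ is a norm. For an orthonormal basis $(\psi_i)$, the sum $\sum_i\bar\psi_i(x)^2$ is the squared norm of the linear form $\psi\mapsto\bar\psi(x)$. By \eqref{smoothing} and \eqref{resistance},
\[
N'\leq4\Lambda\int_\Sigma\sum_i\bar\psi_i^2\,d\mu\leq C\int_\Sigma(\log\mathscr{K}+\mathscr{D})\,d\mu.\qedhere
\]
\end{proof}

\subsection{Covering by balls and annuli}

We shall use two metric spaces with a measure $\m$ of total mass $|\m|$:
\begin{enumerate}
\item[(I)] $(\Sigma,g_0)$ with $\m=\mu+\iota^{-2}\vol_{g_0}$, for which $|\m|=E+\mathscr{N}(\Sigma)$;
\item[(II)] $\R^n$ with $\m=\F_*\mu$, for which $|\m|=E$.
\end{enumerate}
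In both cases $\m$ has compact support and no atoms, and
\[
\rho(y)=\sup\{R:\ \m(B(y,R))\leq\delta\}
\]
is positive, finite and $1$-Lipschitz. In case (I) the function $\iota$ is $1$-Lipschitz, and therefore $\rho\leq C\sqrt\delta\,\iota$. The \emph{size} of a set is the least number of balls $B(y,\rho(y)/2)$ needed to cover it.

\begin{lemma}\label{covering}
There are at most $C|\m|/\delta$ pairwise disjoint annuli $\Omega_j=\{a_j<d(\cdot,p_j)<b_j\}$, with $0<a_j<b_j<\infty$, such that
\begin{equation}\label{annuli}
\m(\Omega_j)\leq\delta,\qquad\tfrac14d(y,p_j)\leq\rho(y)\leq5\,d(y,p_j)\quad\text{for all }y\in\Omega_j,
\end{equation}
and such that $\mathrm{supp}\,\m\setminus\bigcup_j\Omega_j$ has size at most $C|\m|/\delta$.
\end{lemma}

By \eqref{annuli}, every shell $\Omega_j\cap\{R\leq d(\cdot,p_j)\leq2R\}$ has size at most $C$.

\begin{proof}
\textbf{Step 1: A finite set.} Select closed balls of mass at least $\delta$ one after the other. Each is disjoint from the previous ones, and its radius is at most twice the infimum of the radii still available. The process stops after at most $|\m|/\delta$ steps. Let $P$ be the set of centres and $\mathsf d(y)=d(y,P)$. A closed ball of radius $R$ and mass at least $\delta$ meets a selected ball, and the first one it meets has radius at most $2R$. Hence $\rho\geq\mathsf d/3$.

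\textbf{Step 2: The annuli.} For each non-empty $Q\subset P$, choose $p_Q\in Q$ and set
\[
\Omega_Q=\big\{y:\ 4\,\diam Q<d(y,p_Q)<\tfrac14d(Q,P\setminus Q)\big\}.
\]
For $y\in\Omega_Q$, the triangle inequality gives $\frac34d(y,p_Q)\leq\mathsf d(y)\leq d(y,p_Q)$ and $Q=P\cap B(y,2\mathsf d(y))$. So the $\Omega_Q$ are disjoint, and $\rho\geq\frac14d(\cdot,p_Q)$ on $\Omega_Q$. If $\Omega_Q\neq\varnothing$, then $\diam Q<d(Q,P\setminus Q)$. Two subsets with this property are disjoint or nested, so there are at most $2\#P$ of them.

We remove from $\Omega_Q$ the points with $d(\cdot,p_Q)\leq\rho(p_Q)/4$, which form a set of size at most $1$. On the rest, $\rho\leq5\,d(\cdot,p_Q)$. We cut it along at most $\m(\Omega_Q)/\delta$ spheres, each of size at most $C$, into open annuli of mass at most $\delta$. An unbounded annulus is truncated beyond the support of $\m$.

\textbf{Step 3: The remaining points.} Let $y\notin P$ lie in no $\Omega_Q$, write $\mathsf d=\mathsf d(y)$, and let $Q=P\cap B(y,8\mathsf d)$. Then $\diam Q\geq\mathsf d/8$, since otherwise $y\in\Omega_Q$.

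Enumerate $P=\{q_1,q_2,\dots\}$ so that each $q_l$ maximises the distance to $\{q_1,\dots,q_{l-1}\}$. Call this distance $d_l$, with $d_1=\infty$. For all $s>0$, every point of $P$ is within $s$ of some $q_l$ with $d_l>s$. We apply this with $s=\mathsf d/32$ to two points of $Q$ at distance at least $\mathsf d/8$. We obtain $i<l$ with
\[
\mathsf d/32<d_l\leq d(q_i,q_l)\leq17\mathsf d,\qquad d(y,q_l)\leq9\mathsf d.
\]
Thus $y\in B(q_l,288\,d_l)$ and $\rho(y)\geq d_l/51$. For each $l$, such points form a set of size at most $C$.
\end{proof}

\section{Conical regions}\label{sec:cones}

\subsection{The conformal Gauss map seen from a point}

Fix $p\in\R^n$. Where $\F\neq p$, we set
\[
\X=\F-p,\qquad r=|\X|,\qquad t=\log r,\qquad\hat g=r^{-2}g,\qquad\omega=\X^\perp/r,\qquad\varphi=\sqrt{1-|\omega|^2}.
\]
Where $\varphi>0$, let $e_1=\X^\top/|\X^\top|$ and complete it to a $g$-orthonormal frame $(e_1,e_2)$. We write $\partial_i=r\nabla_{e_i}$, using the normal connection on normal fields. We introduce the scale invariant quantities
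\[
A_{ij}=r\,\II(e_i,e_j),\qquad\Ao_{ij}=r\,\II_0(e_i,e_j),\qquad h=r\vH,\qquad k_i=r^2\nabla^\perp_{e_i}\vH .
\]
Unless another measure is indicated, integrals in this section are taken with respect to $\hat g$. For instance $\mu(U)=\int_U|A|^2$. From $\Delta_g\X=2\vH$ and $\nabla^\perp_{e_i}\X^\perp=-\II(e_i,\X^\top)$, we get
\begin{equation}\label{structure}
\partial_1t=\varphi,\quad\partial_2t=0,\quad\hD t=2\s{\omega}{\omega+h},\quad\partial_1\omega=-\varphi(A_{11}+\omega),\quad\partial_1h=k_1+\varphi h .
\end{equation}

\begin{defi}
A set $U\subset\Sigma\setminus\F^{-1}(p)$ is \emph{conical} with vertex $p$ if $|A|+|k|+|\omega|\leq\eps$ on $U$.
\end{defi}

\begin{lemma}
For every Lipschitz function $\eta\geq0$ with compact support in a conical set,
\begin{align}
\int\eta|k|^2&\leq C\int\eta|h|^2+C\int|\hn\eta||h||k|,\label{cacc}\\
\int\eta|h|^2&\leq C\int\eta|k|^2+C\int|\hn\eta||h|^2.\label{hardy}
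\end{align}
\end{lemma}

\begin{proof}
Testing \eqref{EL} with $\eta r^2\vH$ gives $\int\eta|k|^2\leq\int\eta|\Ao|^2|h|^2+\int(2\eta+|\hn\eta|)|h||k|$, hence \eqref{cacc}. By \eqref{structure}, we have $\s{\hn t}{\hn|h|^2}=2\varphi\s{k_1}{h}+2\varphi^2|h|^2$. Multiplying by $\eta$, integrating by parts and using $|\hD t|\leq C\eps^2$ gives \eqref{hardy}.
\end{proof}

Let $\zeta:\R^n\to\R$ be a function whose Hessian is a constant multiple of the identity, and set $\vec\nu_\zeta=(D\zeta)^\perp+\zeta\vH$ along $\F$. These normal fields are the components of the conformal Gauss map. We have
\begin{equation}\label{dnu}
\nabla^\perp_{e_i}\vec\nu_\zeta=-\II_0(e_i,\nabla\zeta)+\zeta\,\nabla^\perp_{e_i}\vH .
\end{equation}
The Codazzi equation reads $\mathrm{div}_g\II_0=\nabla^\perp\vH$, and the trace-free part of $\nabla^2\zeta$ is $\s{D\zeta}{\II_0}$. Taking the divergence of \eqref{dnu} and using \eqref{EL}, we find $\Delta_g^\perp\vec\nu_\zeta+\mathscr{A}(\vec\nu_\zeta)=0$. As $\mathscr{A}$ is symmetric, for any two such functions the identity
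\begin{equation}\label{noether}
\mathrm{div}_g\Big(\s{\vec\nu_\zeta}{\nabla^\perp\vec\nu_{\zeta'}}-\s{\vec\nu_{\zeta'}}{\nabla^\perp\vec\nu_\zeta}\Big)=0
\end{equation}
holds on all of $\Sigma$. For $\vec c\in\R^n$, let $Z(\vec c)=\vec c^{\,\perp}+\s{\X}{\vec c}\vH$ be the field associated with $\zeta=\s{\X}{\vec c}$. We define the $n\times n$ matrices
\[
\Pi=Z^*Z,\qquad J_i=Z^*\partial_iZ-(\partial_iZ)^*Z .
\]
By \eqref{noether}, the matrix-valued $1$-form $J$ is co-closed on $\Sigma$.

\begin{lemma}\label{Pi}
On a conical set, we have
\begin{gather}
c\,(|\Ao|^2+|k|^2)\leq|\hn\Pi|^2\leq C(|\Ao|^2+|k|^2),\qquad|\hD\Pi|\leq C|\hn\Pi|^2,\label{Pi1}\\
|\Ao_{11}|+|\Ao_{12}-\varphi k_2|\leq C|\partial_2\Pi|+C\eps|\hn\Pi|,\label{Pi2}\\
\partial_i\Pi=[\Pi,J_i]+O(\eps|\hn\Pi|).\label{Pi3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\pi$ be the normal projection and $c_j=\s{\vec c}{e_j}$. Then $Z=\pi+O(\eps)$, and by \eqref{dnu},
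\[
\partial_iZ(\vec c)=B_i(\vec c)+\s{\omega}{\vec c}\,k_i,\qquad\text{where}\quad B_i(\vec c)=-\sum_j\Ao_{ij}c_j+\varphi\,c_1k_i .
\]
The endomorphism $B_i$ takes normal values and vanishes on normal vectors. Moreover, $|B_1|+|B_2|$ is comparable to $|\Ao|+|k|$. Up to errors $O(\eps(|\Ao|+|k|))$, we have $\partial_i\Pi=B_i+B_i^*$ and $J_i=B_i-B_i^*$. This gives the first part of \eqref{Pi1}. It also gives \eqref{Pi2}, because $B_2(e_2)=\Ao_{11}$ and $B_2(e_1)=\varphi k_2-\Ao_{12}$, and \eqref{Pi3}, because $[\pi,B_i-B_i^*]=B_i+B_i^*$. Finally,
\[
\hD\s{Z(\vec c)}{Z(\vec c\,')}=2\sum_i\s{\partial_iZ(\vec c)}{\partial_iZ(\vec c\,')}-2\sum_{i,j}\s{\Ao_{ij}}{Z(\vec c)}\s{\Ao_{ij}}{Z(\vec c\,')},
\]
which gives the second part of \eqref{Pi1}.
\end{proof}

\subsection{Estimates that do not depend on the conformal factor}

The differential inequality in \eqref{Pi1} is conformally invariant. We include the proof of the classical consequence that we need.

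\begin{lemma}\label{heinz}
Let $u$ be a smooth map on $D_1$ with $|\Delta u|\leq C_1|\nabla u|^2$. If $\|\nabla u\|_{L^2}$ is small enough in terms of $C_1$, then $|\nabla u(0)|\leq C(C_1)\|\nabla u\|_{L^2}$.
\end{lemma}

\begin{proof}
Let $z_0$ maximise $(\frac12-|z|)|\nabla u(z)|$, and set $e=|\nabla u(z_0)|$ and $R=\frac12(\frac12-|z_0|)$. Then $|\nabla u|\leq2e$ on $B(z_0,R)$. The interior gradient estimate gives $e\leq C_2(s^{-1}\|\nabla u\|_{L^2}+se^2)$ for all $s\leq R$. If $2C_2Re\geq1$, the choice $s=1/(2C_2e)$ contradicts the smallness of $\|\nabla u\|_{L^2}$. Otherwise, $s=R$ gives $Re\leq2C_2\|\nabla u\|_{L^2}$, and $|\nabla u(0)|\leq4Re$.
\end{proof}

\begin{prop}\label{level2}
Let $U$ be conical with $\mu(U)\leq\delta$. Assume that $U$ is conformally the disc $D_1$ or the cylinder $(0,T)\times S^1$. Write $g=e^{2\lambda}g_{\mathrm{flat}}$ and let $\nabla$ be the flat gradient. Assume that $|\nabla t|\geq1/4$, and that $|\nabla t|$ varies by a factor at most $100$ on each disc of radius $1$.
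\begin{enumerate}
\item[(i)] We have $e^\lambda|\II|\leq C$ at the centre of every disc of radius $1$ contained in $U$.
\item[(ii)] If $U$ is a cylinder whose circles bound discs in $\Sigma$, then $\int_U\min(s,T-s)\,d\mu\leq C$.
\end{enumerate}
\end{prop}

\begin{proof}
Notice that $\hat g=\varphi^{-2}|\nabla t|^2g_{\mathrm{flat}}$. Hence $|\hn\eta|\leq4|\nabla\eta|$ for all $\eta$, and $e^\lambda|\II|=\varphi^{-1}|\nabla t||A|$.

(i) Let $M$ be the infimum of $|\nabla t|$ on the disc. We apply \eqref{cacc} to the square of a cut-off function. With \eqref{Pi1}, this shows that the Dirichlet energy of $\Pi$ on $D_{3/4}$ is at most $C\delta$. By Lemma \ref{heinz}, $|\nabla\Pi|\leq C\sqrt\delta$ on $D_{1/2}$, so $|\Ao|+|k|\leq C/M$ there. Now follow the gradient line of $t$ from the centre, for a flat length $1/2$. Along it $t$ increases by at least $M/2$, and $\frac{d}{dt}(e^{-t}h)=e^{-t}k_1/\varphi$ by \eqref{structure}. Therefore $|h(0)|\leq e^{-M/2}+C/M$, and $|A(0)|\leq C/M$.

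(ii) Let $\eta(s)=(\min(s,T-s)-2)_+$, and let $\bar\Pi(s)$ be the mean of $\Pi$ on $\{s\}\times S^1$. As in (i), the energy of $\Pi$ on the support of $\eta$ is at most $C\delta$, and $|\Pi-\bar\Pi|\leq C\sqrt\delta$ there. The flux of $J$ through each circle vanishes. Integrating \eqref{Pi3} over a circle therefore gives
\[
|\bar\Pi'(s)|\leq C\eps\int_{S^1}|\nabla\Pi|\,d\theta .
\]
We multiply $\Delta\Pi$ by $\eta\,(\Pi-\bar\Pi)$ and integrate by parts. By \eqref{Pi1} and the Poincar\'e inequality on $S^1$,
\[
\int\eta\big(|\nabla\Pi|^2-|\bar\Pi'|^2\big)ds\,d\theta\leq C\sqrt\delta\int\eta|\nabla\Pi|^2ds\,d\theta+C\int|\eta'||\nabla\Pi|^2ds\,d\theta .
\]
Thus $\int\eta(|\Ao|^2+|k|^2)\leq C\delta$. By \eqref{hardy}, we also have $\int\eta|h|^2\leq C\delta$.
\end{proof}

The next lemma produces a vertex when the conformal factor is almost linear.

\begin{lemma}\label{vertex}
Let $x+iy$ be a conformal coordinate on $U$ with $g=e^{2\lambda}(dx^2+dy^2)$. Assume that for some constant $M>0$,
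\begin{equation}\label{star}
|\nabla\lambda-(M,0)|+e^\lambda|\II|+M^{-1}e^{2\lambda}|\nabla^\perp\II|\leq\eps^2M\quad\text{on }U.
\end{equation}
Assume that either
\begin{enumerate}
\item[(a)] $U=\{a\leq|x+iy|\leq b\}$ with $a\geq0$, and $U'=\{2a\leq|x+iy|\leq b/10\}$; or
\item[(b)] $U=[0,T]\times S^1$, and $U'=[1,T]\times S^1$.
\end{enumerate}
Then $U'$ is conical for some vertex, and $M/2\leq|\nabla t|\leq2M$ on $U'$.
\end{lemma}

\begin{proof}
Let $\X_0=M^{-1}\partial_x\F$. We have
\[
\partial_x^2\F=\lambda_x\partial_x\F-\lambda_y\partial_y\F+\II_{xx},\qquad\partial_x\partial_y\F=\lambda_y\partial_x\F+\lambda_x\partial_y\F+\II_{xy},
\]
so \eqref{star} gives $|\nabla(\F-\X_0)|\leq C\eps^2e^\lambda$. We claim that there is $z_*\in U$ to which every $z\in U'$ can be joined by a path of $g$-length at most $Ce^{\lambda(z)}/M$.

In case (a), take $z_*=-b/2$. One of the two rays from $z$ with direction $-e^{\pm i\pi/4}$ avoids the hole. We follow it to the line $x=-b/2$, and then follow this line to $z_*$. On the ray, $\lambda$ decreases at rate at least $M/2$. On the second segment, $\lambda\leq\lambda(z)-Mb/10$, and $be^{-Mb/10}\leq C/M$.

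In case (b), we move parallel to the axis to the circle $x=0$, and then along this circle to a fixed point $z_*$. On the first part $\lambda$ decreases at rate at least $M/2$, and on the circle $\lambda\leq\lambda(z)-M/4$. This proves the claim.

With $p=(\F-\X_0)(z_*)$, we obtain $|\X-\X_0|\leq C\eps^2e^\lambda/M$ on $U'$. Hence $r=(1+O(\eps^2))e^\lambda/M$ and $|\omega|\leq C\eps^2$. The conclusion follows from \eqref{star} and $|\nabla t|=\varphi e^\lambda/r$.
\end{proof}

\subsection{A Pohozaev identity for families of necks}

This subsection is only needed for Theorem \ref{main2}. Here the individual circles need not bound.

\begin{prop}\label{neck}
Let $U$ be a compact conical set with $\mu(U)\leq\delta$. Assume that $t:U\to I=[t_-,t_+]$ is a fibration whose fibres are finite unions of circles, of total $\hat g$-length at most $\ell$. Assume that the fibres bound compact domains of $\Sigma$ with outer conormal $e_1$. Then
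\[
\int_U\dist(t,\partial I)\,d\mu\leq C\ell\,\big(\mu(U)+e^{-\ell/4}\big).
\]
\end{prop}

\begin{proof}
Let $\E=|A|^2+|k|^2+|\omega|^2$. We denote by $\oint$ the integral over a fibre, or over one of its circles, with respect to $\hat g$-length. By the divergence theorem,
\begin{equation}\label{ddt}
\frac{d}{dt}\oint u\,\varphi=\oint\big(\partial_1u+\varphi^{-1}u\,\hD t\big).
\end{equation}
The circles have curvature at most $2/r$ in $\R^n$. By Fenchel's theorem, each of them satisfies $F(t):=\oint\varphi\geq2$. In particular $\ell\geq2$.

\textbf{Step 1: Total energy.} Let $G(t)=\oint|\omega|^2\varphi$. By \eqref{ddt} and \eqref{structure},
\begin{equation}\label{gronwall}
G'\leq-\tfrac12G+\oint|A|^2 .
\end{equation}
Since $G(t_-)\leq\eps^2\ell$, Gronwall's lemma and \eqref{cacc} give
\begin{equation}\label{total}
\int_{\{\dist(t,\partial I)\geq\ell\}}\E\leq C\big(\mu(U)+\eps^2e^{-\ell/4}\big)\leq C\eps^2 .
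\end{equation}

\textbf{Step 2: Oscillation on circles.} We claim that $\mathrm{osc}_\Gamma\Pi\leq C\eps$ for every circle $\Gamma$ at a level $\tau$ with $\dist(\tau,\partial I)\geq2\ell$. Let $F_0=F(\tau)\in[2,\ell]$, and let $U_0$ be the component of $\{|t-\tau|<F_0\}$ that contains $\Gamma$. By \eqref{total}, $\int_{U_0}|\hD t|\leq1/2$, so $|F-F_0|\leq1/2$ on $U_0$.

The test function $|t-\tau|/F_0$ shows that both halves of $U_0\setminus\Gamma$ have capacity at most $2$. If $u$ is the harmonic function on $U_0$ with boundary values $0$ and $1$, increasing with $t$, then
\[
\int_{U_0}\s{\hn u}{\hn t}\geq F_0-1\geq F_0/2,\qquad\int_{U_0}|\hn t|^2\leq3F_0^2 .
\]
So $U_0$ has capacity at least $1/12$, and it is conformal to $(0,T)\times S^1$ with $T\leq C$. Gr\"otzsch's theorem \cite[II.1]{LV} states that a ring domain separating the unit circle from a continuum containing $0$ and $z_0$ has modulus at most $m(|z_0|)$, where $m(s)\to0$ as $s\to1$. Applied to the two halves, it shows that $\Gamma\subset[c,T-c]\times S^1$. The claim now follows from \eqref{Pi1}, \eqref{total} and Lemma \ref{heinz}.

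\textbf{Step 3: Angular derivative.} Let $\eta=(\dist(t,\partial I)-2\ell)_+$, and write
\[
\mathscr{R}=\eps\int\eta\,\E+\ell\int|\eta'|\,\E .
\]
On each circle, let $\bar\Pi(t)=F^{-1}\oint\Pi\,\varphi$. By \eqref{ddt} and Step 2, we have $F\bar\Pi'=\oint\partial_1\Pi+O(\eps\oint\E)$. By the Cauchy-Schwarz inequality, $|\oint\partial_1\Pi|^2\leq F\oint\varphi^{-1}|\partial_1\Pi|^2$. As $|\partial_1\Pi|\leq C$, we deduce that
\[
\oint\varphi^{-1}\s{\hn\Pi}{\hn(\Pi-\bar\Pi)}=\oint\varphi^{-1}|\hn\Pi|^2-\Big\langle\bar\Pi',\oint\partial_1\Pi\Big\rangle\geq\oint|\partial_2\Pi|^2-C\eps\oint\E .
\]
We multiply by $\eta$, integrate in $t$, and integrate by parts. The term with $\hD\Pi$ is at most $C\eps\int\eta\E$ by \eqref{Pi1} and Step 2. For the term with $\eta'$, we use $\oint|\partial_1\Pi||\Pi-\bar\Pi|\leq\big(\oint|\hn\Pi|\big)^2\leq C\ell\oint\E$. Therefore
\begin{equation}\label{angular}
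\int\eta\,|\partial_2\Pi|^2\leq C\mathscr{R}.
\end{equation}

\textbf{Step 4: The Pohozaev identity.} Apply \eqref{noether} with $\zeta=1$ and $\zeta'=\frac12|\X|^2$. The two fields are $\vH$ and $r(\omega+\frac12h)$. Since the whole fibre bounds, \eqref{dnu} gives
\[
\oint\big(\varphi\s{h}{\Ao_{11}}+\s{\omega}{k_1}\big)=0 .
\]
We multiply by $\eta$ and integrate in $t$. We then substitute $k_1=\partial_1h-\varphi h$, integrate $\eta\varphi\s{\omega}{\partial_1h}$ by parts, and use $\partial_1\omega=-\varphi(h+\Ao_{11}+\omega)$. The result is
\[
\int\eta\,\varphi^2\big(|h|^2+2\s{h}{\Ao_{11}}\big)=\int\big(\eta'\varphi^2+\eta\,\hD t\big)\s{\omega}{h}.
\]
Hence
\begin{equation}\label{poho}
\int\eta|h|^2\leq C\int\eta|\Ao_{11}|^2+C\mathscr{R}.
\end{equation}

\textbf{Step 5: Conclusion.} We now bound by $C\mathscr{R}$, in turn:
\begin{itemize}
\item $\int\eta|\Ao_{11}|^2$, by \eqref{Pi2} and \eqref{angular};
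\item $\int\eta|h|^2$, by \eqref{poho}, and then $\int\eta|k|^2$, by \eqref{cacc};
\item $\int\eta|\Ao_{12}|^2$, by \eqref{Pi2} and \eqref{angular};
\item $\int\eta|\omega|^2$, by \eqref{gronwall} multiplied by $\eta$.
\end{itemize}
Thus $\int\eta\E\leq C\mathscr{R}$. For $\eps$ small this gives $\int\eta\E\leq C\ell\int|\eta'|\E$. We conclude with \eqref{total} and $\dist(t,\partial I)\leq\eta+2\ell$.
\end{proof}

\section{The conformal factor and main estimate}\label{sec:factor}

In this section, $\rho$ and the $\Omega_j$ are those of Lemma \ref{covering} in case (I), and $\mathscr{K}$ is defined as in Lemma \ref{counting} with $g_*=g_0$. Balls of $\Sigma$ and norms of forms refer to $g_0$.

\subsection{Harmonic parts}

Let $U$ be a ball $B(y,\rho(y)/2)$ or an annulus $\Omega_j$. As $\rho\leq C\sqrt\delta\,\iota$, the set $U$ lies in a small embedded disc with the same centre. We use on this disc the centred coordinate $z$ in which
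\[
g_0=e^{2\lambda_0}|dz|^2,\qquad\lambda_0=-\log\big(1+K_0|z|^2/4\big),
\]
and we write $g=e^{2\lambda}|dz|^2$. By the Liouville equation, $\int_U|\Delta\lambda|\,|dz|^2\leq\delta$. Let $w_U$ be the Newtonian potential of $\mathbf 1_U\Delta\lambda$. Then $\|\nabla w_U\|_{L^{2,\infty}(\C)}\leq C\delta$, so the mean of $|\nabla w_U|$ on any disc of radius $R$ is at most $C\delta/R$. The form
\[
\beta_U=2\,\partial(\lambda-w_U)=f_U\,dz
\]
is holomorphic on $U$, and $\overline{f_U}$ is the gradient of $\lambda-w_U$.

\begin{lemma}\label{level1}
\begin{enumerate}
\item[(i)] If $B(z,R)\subset U$, $M\geq1/R$ and $|f_U|\leq M$ on $B(z,R)$, then at the point $z$,
\[
|\nabla w_U|+e^\lambda|\II|+M^{-1}e^{2\lambda}|\nabla^\perp\II|\leq C\eps^3M .
\]
\item[(ii)] If $U=B(y,\rho(y)/2)$, then $|\beta_U|\leq CE/\rho$ on $B(y,\rho(y)/4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\|\nabla\lambda\|_{L^{2,\infty}}\leq C$ on $B(z,1/M)$. Theorem \ref{epsreg}(ii) bounds the last two terms on $B(z,1/(2M))$. In particular $|\Delta\lambda|\leq C\delta M^2$ on that disc. Splitting the integral that defines $\nabla w_U(z)$ along its boundary gives $|\nabla w_U(z)|\leq C\delta M$.

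(ii) Write $g=e^{2\alpha}g_0$. Then $-\Delta_{g_0}\alpha=K_ge^{2\alpha}-K_0$, and the right-hand side has $L^1$ norm at most $E$. Testing with truncations of $\alpha$ gives $\int_{\{a<\alpha<a+s\}}|d\alpha|^2\leq Es$. Rescale $U$ to the unit disc, and let $a$ be a median of $\alpha$ there. The Sobolev-Poincar\'e inequality for $\min((\alpha-a)_\pm,s)$ gives $s^4\,|\{|\alpha-a|\geq s\}|\leq C(Es)^2$. Hence $\int_{D_1}|\alpha-a|\leq CE$. So the harmonic function $\lambda-w_U$ has mean oscillation at most $CE$, and the interior gradient estimate applies.
\end{proof}

We also need an elementary fact about holomorphic functions.

\begin{lemma}\label{holo}
Let $f$ be holomorphic on $D_2$. Set $\mathcal I=\int_{\{|f|>1\}}|f'/f|^2$ and $\mathcal V=\max_{\bar D_1}\log|f|$. There is a universal constant $C_0$ such that $\mathcal V\geq C_0(1+\mathcal I)$ implies $|f|>e^{\mathcal V/2}$ on $D_{3/2}$.
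\end{lemma}

\begin{proof}
Choose $R\in(3/2,2)$ such that $\log^+|f|$ oscillates by at most $C\sqrt{\mathcal I}$ on $\partial D_R$. By the maximum principle, $\log|f|\geq\mathcal V-C\sqrt{\mathcal I}>\mathcal V/2$ on $\partial D_R$. If $|f|\leq e^{\mathcal V/2}$ somewhere in $D_R$, the argument principle shows that $f(D_R)$ contains the disc of radius $e^{\mathcal V/2}$. The area formula then gives $\mathcal I\geq\pi\mathcal V$, a contradiction.
\end{proof}

\subsection{A Jacobian estimate}

On $\Omega_j$ we use the cylindrical coordinate $s+i\theta=\log z$. Let $\Omega_j^L$ be obtained from $\Omega_j$ by removing a length $L$ at both ends of the range of $s$, and let $\mathscr{G}=\Sigma\setminus\bigcup_j\Omega_j^2$. The set $\mathscr{G}$ has size at most $C|\m|/\delta$. In particular, $\int_{\mathscr{G}}\rho^{-2}d\vol_{g_0}\leq C|\m|/\delta$.

Choose a smooth partition of unity $(\chi_U)$ with bounded overlap and $|d\chi_U|\leq C/\rho$, with two kinds of members. For $U=\Omega_j$, the function $\chi_U$ is supported in $\Omega_j^1$ and equals $1$ on $\Omega_j^2$. For $U=B(y,\rho(y)/2)$, it is supported in $B(y,\rho(y)/4)$. Let $\sigma_U=|z|e^{\lambda_0}$ in the first case and $\sigma_U=\rho(y)$ in the second. We define
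\[
\beta=\sum_U\chi_U\beta_U,\qquad\log\sigma=\sum_U\chi_U\log\sigma_U .
\]
Then $\sigma$ is comparable to $\rho$, and $|d\log\sigma|\leq C/\rho$. If $B(x,c\rho(x))\subset U\cap U'$, the holomorphic form $\beta_U-\beta_{U'}$ has mean modulus at most $C/\rho$ on that ball. By the Cauchy estimates, for every ball $U=B(y,\rho(y)/2)$,
\begin{equation}\label{glue}
|\beta-\beta_U|+\rho\,|\nabla(\beta-\beta_U)|\leq C/\rho\quad\text{on }B(y,\rho(y)/4).
\end{equation}
Hence $|\bar\partial\beta|\leq C\rho^{-2}$, and $\sigma|\beta|\leq CE$ by Lemma \ref{level1}(ii). We set
\[
q=\log|\beta|,\qquad v=\log^+(\sigma|\beta|),\qquad\mathfrak n=\mathbf 1_{\{v>0\}}|dq|^2\vol_{g_0}.
\]
On $\Omega_j^2$, we have $\beta=\beta_{\Omega_j}=f_j\,d(s+i\theta)$ with $f_j$ holomorphic, and $v=\log^+|f_j|$. Using the flat gradient of the cylinder, we define
\[
\nu_j(s)=\min_{l\in\{0,1\}}\int_{\{\theta:\,v(s,\theta)>0\}}|\nabla v-(l,0)|^2d\theta .
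\]
We fix a large universal constant $K\geq5$, to be specified in Lemma \ref{cyl}. By Hadamard's three circles theorem, the set $I_j=\{s:\max_\theta|f_j|\leq e^K\}$ is an interval, possibly empty.

\begin{prop}[Main estimate]\label{jacobian}
With $\mathscr{M}=E+\mathscr{N}(\Sigma)+\gamma\log E$, we have
\[
\mathfrak n(\mathscr{G})+\sum_j\int\nu_j(s)\,ds\leq C_\eps\mathscr{M}.
\]
\end{prop}

\begin{proof}
\textbf{Step 1: The identity.} In a chart, write $\beta=f\,dz$. The form $\vartheta=d\arg f-*\,d\lambda_0$ does not depend on the chart. It is defined where $\beta\neq0$, and $d\vartheta=K_0\vol_{g_0}$. Since $v$ vanishes near the zeros of $\beta$, Stokes' theorem gives
\begin{equation}\label{stokes}
\int_\Sigma dv\wedge\vartheta=-K_0\int_\Sigma v\,d\vol_{g_0}\leq4\pi\gamma\log(CE).
\end{equation}
Moreover, $\vartheta=*\,dq+O(|\bar\partial\beta|/|\beta|)$.

\textbf{Step 2: The set $\mathscr{G}$.} On $\{v>0\}$ we have $|\bar\partial\beta|/|\beta|\leq C/\rho$ and $dv=dq+O(1/\rho)$. Therefore
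\[
\int_{\mathscr{G}}dv\wedge\vartheta\geq\tfrac12\mathfrak n(\mathscr{G})-C|\m|/\delta .
\]

\textbf{Step 3: The annuli.} On $\Omega_j^2\cap\{v>0\}$, we have $\vartheta=*\,dq$ and $q=v-s-\lambda_0$. Hence
\[
\int_{\Omega_j^2}dv\wedge\vartheta=\int i(s)\,ds-\int\partial_sv\,\partial_s\lambda_0\,ds\,d\theta,\qquad\text{where}\quad i(s)=\int_{S^1}\big(|\nabla v|^2-\partial_sv\big)d\theta .
\]
Since $|\partial_s\lambda_0|\leq Ce^{2s}$ with $s\leq0$, and $\int|\nabla v|\,d\theta\leq C(1+\sqrt{\nu_j})$, the last integral is at most $\frac18\int\nu_j+C$ in absolute value. We estimate $i(s)$ in three cases.

On the interval $I_j$, the term $\partial_sv$ integrates to boundary values, and $0\leq v\leq K$. So $\int_{I_j}i\geq\int_{I_j}\nu_j-2\pi K$.

If $s\notin I_j$ and $v$ vanishes somewhere on the circle, then $\int|\nabla v|^2d\theta\geq2K^2/\pi\geq4\pi$. So $i(s)\geq\frac12\int|\nabla v|^2d\theta-\pi\geq\frac14\nu_j(s)$.

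If $v>0$ on the whole circle, the mean of $\nabla v$ is $(l,0)$, where $l$ is the winding number of $f_j$. With $R=\int|\nabla v-(l,0)|^2d\theta$, we have
\begin{equation}\label{winding}
i(s)=R+2\pi\,l(l-1),\qquad\nu_j(s)=R+2\pi\min\{l^2,(l-1)^2\}.
\end{equation}
As $l$ is an integer, $i(s)\geq\nu_j(s)$.

Altogether, $\int_{\Omega_j^2}dv\wedge\vartheta\geq\frac18\int\nu_j-C$. We sum over $j$ and conclude with \eqref{stokes}.
\end{proof}

\subsection{Consequences on balls and on annuli}

\begin{lemma}\label{cell}
For all $y\in\Sigma$, we have $\log\mathscr{K}\leq C_\eps\big(1+\mathfrak n(B(y,\rho(y)/4))\big)$ on $B(y,\rho(y)/100)$.
\end{lemma}

\begin{proof}
Rescale $z$ so that $U=B(y,\rho(y)/2)$ becomes $D_8$, and write $\beta_U=f\,dz$. It is enough to bound $\log^+(e^\lambda|\II|)$ on $D_{1/2}$. By \eqref{glue}, there is $C_1=C_1(n)\geq1$ such that on $D_2\cap\{|f|>C_1\}$ we have $v>0$ and $|f'/f|\leq C|\nabla q|+C$. Therefore
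\[
\mathcal I=\int_{D_2\cap\{|f|>C_1\}}|f'/f|^2\leq C\big(1+\mathfrak n(B(y,\rho(y)/4))\big).
\]
Let $\mathcal V=\max_{\bar D_1}\log(|f|/C_1)$. If $\mathcal V\leq C_0(1+\mathcal I)$, the claim follows from Lemma \ref{level1}(i).

Otherwise, Lemma \ref{holo} gives $|f|>C_1$ on $D_{3/2}$, and hence $|f'/f|\leq C\sqrt{\mathcal I}$ on $D_1$. Let $z_0\in D_{1/2}$, $M=|f(z_0)|$ and $b=c\,\eps^3(1+\mathcal I)^{-1/2}$. Then $|f-f(z_0)|\leq\eps^3M$ on $B(z_0,b)$. If $Mb\leq100$, Lemma \ref{level1}(i) gives $e^\lambda|\II|\leq C/b$ at $z_0$. If $Mb>100$, the same lemma shows that \eqref{star} holds on $\bar B(z_0,b/2)$, after a rotation of the coordinate. By Lemma \ref{vertex}, the disc $B(z_0,b/20)$ is conical. Proposition \ref{level2}(i), applied after rescaling, gives again $e^\lambda|\II|\leq C/b$ at $z_0$.
\end{proof}

\begin{lemma}\label{cyl}
Let $I$ be an interval in the range of $s$ on $\Omega_j^2$, with $\int_I\nu_j\leq\delta$. Assume that $I\subset I_j$ or $I\cap I_j=\varnothing$. Let $(s_-,s_+)$ be obtained by removing a suitable length $C_\eps$ at both ends of $I$. Then on the cylinder $(s_-,s_+)\times S^1$,
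\[
\mathscr{K}\leq C\qquad\text{and}\qquad\int\min(s-s_-,s_+-s)\,d\mu\leq C .
\]
\end{lemma}

\begin{proof}
We shorten $I$ several times by a length at most $C_\eps$, and we may assume that it stays long. Write $f=f_j$. The mean $c_0$ of $f$ on circles is real, because $\lambda-w_{\Omega_j}$ is single-valued. We claim that one of the following holds:
\begin{enumerate}
\item[(N)] $|f-c_0|\leq C\eps^3\max(1,|c_0|)$;
\item[(P)] $|f/z-c_1|\leq C\eps^3|c_1|$ and $|c_1z|\geq1$, for some $c_1\in\C$.
\end{enumerate}
If $I\subset I_j$, then $|f|\leq e^K$, and (N) follows from the Laurent expansion.

Suppose that $I\cap I_j=\varnothing$. On discs of radius $8$ in the universal cover of the cylinder, $\int|\nabla v|^2$ is bounded by a universal constant, because $\int_I\nu_j\leq\delta$. We choose $K$ so that Lemma \ref{holo} applies on these discs whenever $|f|>e^K$ at the centre. Then $|f|>e^{K/2}$ on every circle, so the winding number $l$ is constant. By \eqref{winding}, we have $l\in\{0,1\}$, and the holomorphic function $\log(z^{-l}f)$ has Dirichlet energy at most $2\delta$. By its Laurent expansion, it differs from a constant by at most $C\eps^3$. This is (N) if $l=0$, and (P) if $l=1$.

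In case (P), we have $f_{\Omega_j}=f/z$. Lemma \ref{level1}(i) gives \eqref{star} in the coordinate $z$, after a rotation, with $M=|c_1|$. We apply Lemma \ref{vertex}(a).

In case (N), let $m=c_0+1$. The conformal factor in cylindrical coordinates is $\tilde\lambda=\lambda+s$. By Lemma \ref{level1}(i), with $M=\max(1,|m|)$,
\[
|\nabla\tilde\lambda-(m,0)|+e^{\tilde\lambda}|\II|+M^{-1}e^{2\tilde\lambda}|\nabla^\perp\II|\leq C\eps^3M .
\]
Fenchel's theorem for the circles gives $2\pi\leq\int(|\partial_s\tilde\lambda|+e^{\tilde\lambda}|\II|)\,d\theta$, so $|m|\geq1/2$. Hence \eqref{star} holds with $M=|m|$, after reversing the cylinder if $m<0$. We apply Lemma \ref{vertex}(b).

In both cases the cylinder satisfies the hypotheses of Proposition \ref{level2}, since its circles bound discs in $\Sigma$. Together with \eqref{annuli}, this proposition gives both estimates.
\end{proof}

\section{Proof of the main results}

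\subsection{Proof of Theorem \ref{main}}

We apply Lemma \ref{counting} with $g_*=g_0$ and with $\rho$ as in case (I).

\textbf{Step 1: The decomposition.} We cut the range of $s$ on each $\Omega_j^2$ at the end points of $I_j$, and at no more than $\delta^{-1}\int\nu_j$ other points, so that Lemma \ref{cyl} applies to every piece. By Proposition \ref{jacobian}, this yields at most $C_\eps\mathscr{M}$ disjoint cylinders $\mathscr{C}_l$ that satisfy the conclusion of Lemma \ref{cyl}. The set $\mathscr{G}'=\Sigma\setminus\bigcup_l\mathscr{C}_l$ has size at most $C_\eps\mathscr{M}$.

Let $S\subset\mathscr{G}'$ be a maximal set such that the balls $B(y,\rho(y)/300)$, $y\in S$, are disjoint. Then $\#S\leq C_\eps\mathscr{M}$. The balls $B(y,\rho(y)/100)$ cover $\mathscr{G}'$, and the balls $B(y,\rho(y)/4)$ have bounded overlap. Let $\mathscr{G}''$ be the union of the latter.

\textbf{Step 2: The balls.} On $\mathscr{G}'$ we have $\mathscr{D}\leq1$. Each ball $B(y,\rho(y)/100)$ has mass at most $\delta$, so Lemma \ref{cell} gives
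\[
\int_{\mathscr{G}'}(\log\mathscr{K}+\mathscr{D})\,d\mu\leq C_\eps\big(\#S+\mathfrak n(\mathscr{G}'')\big).
\]
On $\Omega_j^2\cap\{v>0\}$, we have $|\nabla q|^2\leq2|\nabla v-(l,0)|^2+C$ for $l=0,1$. Therefore, by Proposition \ref{jacobian},
\[
\mathfrak n(\mathscr{G}'')\leq\mathfrak n(\mathscr{G})+2\sum_j\int\nu_j\,ds+C\int_{\mathscr{G}''}\rho^{-2}d\vol_{g_0}\leq C_\eps\mathscr{M}.
\]

\textbf{Step 3: The cylinders.} On $\mathscr{C}_l$, the metric $\rho^{-2}g_0$ is comparable to $ds^2+d\theta^2$, and $\partial\mathscr{C}_l\subset\mathscr{G}'$. So $\mathscr{D}\leq1+C\min(s-s_-,s_+-s)$. By Lemma \ref{cyl}, $\int_{\mathscr{C}_l}(\log\mathscr{K}+\mathscr{D})\,d\mu\leq C$.

\textbf{Step 4: Conclusion.} Lemma \ref{counting} gives $N\leq C_\eps\mathscr{M}$. We have $E\leq4W+8\pi\gamma$, and $\gamma\log E\leq\gamma\log\gamma+E$ for $\gamma\geq1$. Hence $\mathscr{M}\leq C(W+\gamma\log(1+\gamma)+\mathscr{N}(\Sigma))$. As $\eps$ depends only on $n$, the theorem follows from Proposition \ref{reduction}.\qed

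\subsection{Proof of Theorem \ref{main2}}

We now take $\rho$ and the $\Omega_j$ as in case (II), and we apply Lemma \ref{counting} with $g_*=g$ and the function $\rho\circ\F$. By Theorem \ref{epsreg}(i), $|\II|\leq C\eps^3/\rho(\F(x))$ on the geodesic ball of radius $\rho(\F(x))/2$ about $x$. Hence $\mathscr{K}\leq C$. The hypothesis on $\exp_x$ follows from Rauch's theorem, and from the fact that a geodesic loop has total curvature at least $\pi$ in $\R^n$.

\textbf{Step 1: The balls.} For a ball $B=B(y,\rho(y)/2)$, choose a maximal subset of $\F^{-1}(B)$ that is $\rho(y)/8$-separated for $g$. The geodesic balls of radius $\rho(y)/16$ about its points are disjoint, have area at least $c\rho(y)^2$, and lie in $\F^{-1}(B(y,\rho(y)))$. So this subset has at most $C\Theta$ points. If it is included in $S$, then $\mathscr{D}\leq1$ on $\F^{-1}(B)$.

For each $\Omega_j$, we use the notation of Section \ref{sec:cones} with $p=p_j$. If $\log(b_j/a_j)>3$, choose regular values $t_-\in(\log a_j,\log a_j+1)$ and $t_+\in(\log b_j-2,\log b_j-1)$ of $t$, and let $U_j=\{t_-\leq t\leq t_+\}\subset\Sigma$. Otherwise let $U_j=\varnothing$. By Lemma \ref{covering}, a set $S_0$ of at most $C_\eps\Theta E$ points ensures that $\mathscr{D}\leq1$ outside the interiors of the $U_j$.

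\textbf{Step 2: The structure of $U_j$.} On $\F^{-1}(\Omega_j)$ we have $|A|+|k|\leq C\eps^3$, by \eqref{annuli} and Theorem \ref{epsreg}(i). Hence $\nabla^2(r^2/2)=g+\s{\X}{\II}\geq\frac12g$, and all critical points of $t$ are non-degenerate minima. So each component of $U_j$ is either a cylinder without critical points joining the two boundary levels, or a disc with exactly one critical point. Let $t_0$ be the minimum of $t$ on the component.

Along a gradient line of $r$, the quantity $|\X^\top|\leq r$ grows at rate at least $1/2$ in arclength. The portion of the line below the radius $r$ thus has length at most $2r$. Consequently, any portion on which $t$ increases by at most $1$ has $\hat g$-length at most $C$. Along the same line, $\big|\frac{d}{dr}|\X^\perp|\big|\leq|A|$, so $|\omega|\leq e^{t_0-t}+C\eps^3$. The part of the component where $t\geq t_0+L$, with $L=\log(2/\eps)$, is therefore conical.

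By the divergence theorem, the integral of $|\X^\top|$ over $\{r=R\}$ is non-decreasing for $R\in(a_j,b_j)$. Integrating it between $R$ and $2R$ and using the coarea formula, we get $\oint\varphi\leq8\pi\Theta$ on every level of $U_j$. So the conical parts of the fibres have total $\hat g$-length at most $\ell=30\,\Theta$.

\textbf{Step 3: The estimate on $U_j$.} Call a component \emph{long} if $t_0+L<t_+$. On the other components, $\mathscr{D}\leq C_\eps$, as one sees by following gradient lines up to the level $t_+$. Each long component contains a circle of $\hat g$-length at least $2$ at the level $t_+$, so there are at most $\ell$ of them. We let $S$ be the union of $S_0$ and of the critical points of all the long discs. Then $\#S\leq C_\eps\Theta E$, and on a long component,
\[
\mathscr{D}\leq C+C\min(t-t_0,t_+-t).
\]
We apply Proposition \ref{neck} to the conical part of each long disc separately. We also apply it once to the union of the conical parts of all the cylinders. This is allowed: the fibre of this union at a level $\tau$ bounds the domain formed by $\{r\leq e^{t_-}\}$ and by the portions of the cylinders below $\tau$. Summing these estimates, we obtain
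\[
\int_{U_j}\mathscr{D}\,d\mu\leq C_\eps+C\ell\big(\delta+(\ell+1)e^{-\ell/4}\big)\leq C_\eps\Theta .
\]

\textbf{Step 4: Conclusion.} There are at most $C_\eps E$ annuli. Lemma \ref{counting} therefore gives $N\leq C_\eps\Theta E$, and the theorem follows from Proposition \ref{reduction}.\qed

\begin{rem}
We do not know whether the bound $C(n)(W+\gamma)$ holds without any further term or factor. In the proof of Theorem \ref{main2}, the factor $\Theta$ accounts for the number of sheets that may twist at the same time, and for the slow decay along necks of high multiplicity. The theorems are upper bounds for smooth immersions. We prove nothing here about branched surfaces, or about a lower bound of the index by the energy.
\end{rem}

\end{document}
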